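\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\begin{document}

\title{\bf Microscopic degeneracy of four-dimensional BPS black holes beyond the index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The microscopic entropy of the regular BPS black holes of type II string theory on $T^6$ is known at leading order, and for a large class of charges their index is known exactly. It has been conjectured that at generic moduli all microstates have zero spin, so that the index is the exact degeneracy. In this note we show that, at weak coupling, this fails on an open set of metrics and $B$--fields. Two infinite families of primitive charges, which include five--parameter generating solutions, have BPS states of spin $1/2$ or $3/2$ after the goldstino multiplet is factored out. These states are protected by the inversion of the torus, which is a discrete R--symmetry. The same symmetry defines a new index. We compute it for all projective charges and find the coefficients of $\eta^{-3}$, which grow with one half of the Bekenstein--Hawking entropy.
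\end{abstract}

\section{Introduction}

In \cite{bt} Bertolini and Trigiante derived the entropy $S=\pi\sqrt{\Delta}$ of the generating solution \cite{gen} of regular $N=8$ BPS black holes by adapting to the torus the M5--brane counting of \cite{msw}. Here $\Delta>0$ is the quartic invariant of the charges. Their result is the leading term in the logarithm of a {\it degeneracy}. The exact results obtained since then concern an {\it index}. Let $\cH(v)$ be the space of BPS states of charge $v$, with the multiplet generated by the 28 goldstinos factored out. The two quantities are
\begin{equation}
\rho(v)=\dim\cH(v)\,,\qquad B(v)=\Tr_{\cH(v)}(-1)^{2J_3}\,.
\end{equation}
For a large class of charges $B(v)$ was determined in \cite{mms,ssy,pioline,senwall,senU}, and it has been reproduced from the gravitational path integral \cite{dgm,imt}.

What is missing for an exact microscopic entropy is the relation between $\rho$ and $B$. The near horizon geometry suggests that horizon states have zero spin \cite{senzero}. Chowdhury, Garavuso, Mondal and Sen \cite{cgms} conjectured that $\cH(v)$ consists of singlets at every sufficiently generic point of moduli space, even at weak coupling, so that $\rho=B$. In their analysis the moduli are made generic by a generic constant metric and $B$--field on $T^6$. Supporting counts of isolated D--brane vacua can be found in \cite{cgms,maji,shi}. In this note we show that in that setting the conjecture is false. We also compute a second protected count of the microstates, which is independent of $B$.

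We work in the type IIA picture, where a D--brane charge is an even cohomology class of $T^6$. Let $\alpha_1,\alpha_2,\alpha_3$ be the unit volume forms of the planes $(45),(67),(89)$. The configuration of \cite{bt} has
\begin{eqnarray}
v&=&N_1\alpha_1+N_2\alpha_2+N_3\,\alpha_3(q+p\alpha_1)(q-p\alpha_2)-N_0\,\alpha_1\alpha_2\alpha_3\,,\label{vgen}\\
\Delta&=&4N_0N_1N_2N_3q^2-p^2q^2N_3^2(N_1-N_2)^2\,.\nonumber
\end{eqnarray}
Any primitive D--brane charge can be brought by dualities to the D6--D2--D0 form \cite{kru}
\begin{equation}
(d_1,d_2,d_3;\ell)\equiv 1-d_1\alpha_2\alpha_3-d_2\alpha_1\alpha_3-d_3\alpha_1\alpha_2+\ell\,\alpha_1\alpha_2\alpha_3\,,
\label{vd6}
\end{equation}
for which $\Delta=4d_1d_2d_3-\ell^2$. When $\Delta>0$ we may take $d_i>0$. The two families of charges we shall study are given in table \ref{charges}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
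\hline
$(d_1,d_2,d_3;\ell)$ & $\Delta$ & $k$ & $m$ & Spin\\ \hline
$(a_1,2a_2,2a_3;4)$, $a_1$ odd & $16\,a_1a_2a_3-16$ & 2 & 1 & $1/2$\\ \hline
$(2a_1,2a_2,2a_3;6)$ & $32\,a_1a_2a_3-36$ & 0 & 3 & $3/2$\\ \hline
\end{tabular}
\end{center}
\caption{\small Charges with spinning microstates. The $a_i$ are positive integers with $a_1a_2a_3\geq 2$, so that every positive $\Delta\equiv 0 \bmod 16$ and every positive $\Delta\equiv 28 \bmod 32$ occurs. The geometrical meaning of $k$ and $m$ is explained in section 2.}
\label{charges}
\end{table}

Both families contain generating solutions with $p\neq0$. Indeed, set $N_3=q=1$ in (\ref{vgen}), multiply by $e^{-p(\alpha_1-\alpha_2)}$, and $T$--dualize the plane $(89)$, so that $\alpha_3\to1$ and $1\to-\alpha_3$. The result is $(N_2,N_1,N_0;\,p(N_2-N_1))$.

The first family also contains solutions with all the $N$'s large. Take $p=0$, $q=1$, and let the $N$'s be pairwise coprime except for one pair, whose greatest common divisor is 2. The four stacks are permuted by $T$--dualities, and $SL(4,\ZZ)$ replaces two of the $N$'s by their greatest common divisor and least common multiple. This leads to $(1,2,2n;0)$ with $\Delta=16n$. In the D4--brane frame, multiplication by $e^{\alpha_3-d_2\alpha_1-d_1\alpha_2}$ sends $(d_3,\ell)$ to $(d_3+\ell+d_1d_2,\,\ell+2d_1d_2)$, and we arrive at $(1,2,2n+2;4)$.

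Our first result is the following.

\medskip
\noindent{\bf (I)} {\it For every charge in table \ref{charges} there is a non--empty open subset of the 36--dimensional space of metrics and $B$--fields on which, at weak coupling, $\cH(v)$ contains a multiplet of spin $m/2$. In particular}
\begin{equation}
\rho(v)\geq B(v)+2(m+1)\,.
\label{main1}
\end{equation}
The smallest example has four stacks of $1,1,2,2$ branes. The formula of \cite{senU} gives $B=708$, whereas $\rho\geq712$.

The reason for (I) is the inversion $\sigma:x\to-x$ of $T^6$. It leaves invariant every D--brane charge, every constant metric and every constant $B$--field, so it cannot be broken by making these moduli generic. It acts on the supercharges with eigenvalues $\pm i$. For this reason it does not define a twisted index of the kind studied in \cite{sentwist}, where the twist commutes with supersymmetry. However, the operator $\tau=\sigma\,e^{i\pi J_3}$ commutes with two of the four unbroken supercharges. We can thus define, up to an overall phase,
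\begin{equation}
B_\sigma(v)=\Tr_{\cH(v)}(-1)^{2J_3}\,\tau\,.
\end{equation}
Recall that the {\it projective} D--brane charges form a single duality orbit for each value of $\Delta$ \cite{kru}. For odd $\Delta$ they are the charges for which no odd prime divides all the first derivatives of $\Delta$. This is automatic if $\Delta$ is square--free. Our second result is the following.

\medskip
\noindent{\bf (II)} {\it For a primitive D--brane charge with $\Delta>0$, $B_\sigma$ does not depend on the metric and $B$--field, and it vanishes unless $\Delta\equiv7 \bmod 8$. If the charge is projective and $\Delta=8r-1$, then}
\begin{equation}
|B_\sigma(v)|=p_3(r)\,,\qquad \sum_{r\geq0}p_3(r)\,x^r=\prod_{j\geq1}\frac{1}{(1-x^j)^3}\,.
\label{main2}
\end{equation}

Several of the ideas we use have appeared in other contexts. The protection of flat directions by a discrete R--symmetry is familiar from heterotic compactifications \cite{dine}, and it is closely related to the equivariant semiregularity of \cite{markman,perry}. The state built in section 3 is an instance of the class which Joyce proposed to attach to a Lagrangian in a moduli space of sheaves (see section 5.3 of \cite{amorim}). The index $B_\sigma$ is a discrete analogue of the protected spin character of \cite{gmn}. We shall compute it on the configuration used for $B$ in section 4 of \cite{ssy}.

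Let us now state the framework in which the results are derived. The string coupling is small, the R--R potentials vanish as in \cite{cgms}, and $v$ is primitive. We use the standard description of the bound state as a quantum mechanics with four supercharges \cite{denef,cgms}. The following three properties of this description are our physical input.

\begin{itemize}
\item[(a)] Once the heavy modes are integrated out, the chiral fields span a manifold $U$ of finite complex dimension $u$, with a possibly multivalued superpotential $W$. These data depend smoothly on the metric and $B$--field, and the set $M$ of critical points of $W$ is compact. When $T^6$ is a large abelian threefold $A$ with a suitable $B$--field, $M$ is the moduli space of stable sheaves $E$ with ${\rm ch}(E)=v$ \cite{denef,opt}, and the massless fields at $E$ span $\Ext^1(E,E)$.

\item[(b)] The real twelve--torus $G$ of translations and shifts of the Wilson lines acts on $U$ and preserves $W$.\footnote{The four supercharges are those associated with the largest skew eigenvalue of the central charge matrix. For $\Delta>0$ this eigenvalue is simple, so the choice depends smoothly on the moduli. With this choice $W$ has no term linear in the Goldstone fields.} The fermionic partners of the directions along $G$ are 24 of the goldstinos. The inversion also acts on $U$, with $\sigma g\sigma=g^{-1}$ for $g\in G$. Since $W$ is linear in a form of odd degree on $T^6$ (the holomorphic three--form, in the case of $A$), we have $\sigma^*dW=-dW$.

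\item[(c)] Let $\Det$ be the determinant line of the Dirac operator on $T^6$ in the adjoint representation. On $U$ it equals $K_U^2$, the square of the canonical bundle. The fermion measure is defined by a square root of $\Det$ on the space of all brane configurations, supersymmetric or not, covariantly under $G$ and $SL(6,\ZZ)$. Natural square roots are constructed in \cite{ju}. The wave functions on $U$ take values in the flat bundle $\epsilon=\Det^{1/2}\otimes K_U^{-1}$, whose holonomy is $\pm1$.
\end{itemize}

We shall not truncate $W$, nor shall we need its explicit form.

The ground states of such a model are given by Morse theory for $h={\rm Re}(e^{i\theta}W)$ \cite{witten}. For generic $\theta$ there is no tunnelling, because ${\rm Im}(e^{i\theta}W)$ is constant along gradient lines. We may therefore shrink $U$ to an invariant neighbourhood of $M$, on which $h$ is single valued, and normalize $h$ to vanish on $M$. With $U_\leq=\{h\leq0\}$, the ground states are
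\begin{equation}
\bigoplus_n H_n(U_\leq,\,U_\leq\setminus M;\,\epsilon)\cong H_*(G)\otimes\cH(v)\,,\qquad 2J_3=n-u\,.
\label{ground}
\end{equation}
The factor $H_*(G)$ is the Fock space of the 24 goldstinos, with $-6\leq2J_3\leq6$. The other four goldstinos belong to the centre of mass in $\RR^3$ and have been omitted. The left hand side of (\ref{ground}) is dual to the vanishing cycle cohomology of Donaldson--Thomas theory \cite{bbdjs}. When $M$ is smooth and $\epsilon$ is trivial it is the space of harmonic forms used in \cite{cgms}.

Notice that a family of classical vacua would not be enough to establish (I). Its spinning states could be removed by the singularities of $M$, or by the holonomy of $\epsilon$. In section 2 we find a family which survives all small deformations of the background, and in section 3 we show that it supports a quantum state. Result (II) is derived in section 4.

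\section{Computation of the number of protected moduli}

Let $E$ be a stable sheaf on $A$ with $\sigma^*E\cong E$, and choose a lift of $\sigma$ to $E$ with square one. At each of the 64 fixed points $w$ of $\sigma$, let $t_w\in\ZZ$ be the alternating sum of the traces of $\sigma$ on the fibres of a locally free resolution of $E$. The numbers $t_w$ are topological invariants, and the other choice of lift reverses all their signs. Denote by $e_\pm$ the dimensions of the even and odd parts of $\Ext^1(E,E)$.

The holomorphic three--form is odd, so Serre duality reverses parity. Hence $\Ext^0$ is even, $\Ext^3$ is odd, and the even and odd parts of $\Ext^2$ have dimensions $e_\mp$. Since $\det(1-\sigma)=8$ at each fixed point, the holomorphic Lefschetz formula \cite{as} reads
\begin{equation}
2-2(e_+-e_-)=\frac18\sum_w t_w^2\,.
\end{equation}
Let $u_\pm$ be the numbers of even and odd complex directions of $U$ at $E$. The Hessian of $W$ pairs even with odd massive fields, so that $u_+-u_-=e_+-e_-$. Six of the odd directions lie along $G$. We therefore define
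\begin{equation}
m\equiv u_+-(u_--6)=e_+-(e_--6)=7-\frac1{16}\sum_w t_w^2\,.
\label{mformula}
\end{equation}

Now let $v$ be one of the charges of table \ref{charges}. In the appendix we construct an abelian threefold $A$ and a smooth $\sigma$--invariant curve $C\subset A$ with the following properties.
\begin{enumerate}
\item The curve has genus $7-k$ and homology class $(d_1,d_2,d_3)$.
\item For $k=0$ it contains no fixed point of $\sigma$. For $k=2$ it contains exactly four, namely the half--periods of the torus $(45)$, the origin included.
\item No non--zero translation preserves $C$.
\item The restriction of $V=H^0(A,\Omega^1_A)$ to $C$ is an isomorphism onto the odd part of $H^0(C,K_C)$, and the product map ${\rm Sym}^2V\to H^0(C,K_C^2)$ is injective.
\end{enumerate}
We take $E=I_C$, the ideal sheaf of $C$. It is stable because it has rank one. By property 1 it has charge $v$, with $\ell=-\chi(\cO_C)=6-k$. By property 3 the group $G$ acts freely on its orbit.

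At a fixed point outside $C$ we have $t_w=1$. At a fixed point on $C$ the two normal directions are odd, and the Koszul resolution of $\cO_C$ gives $t_w=1-4=-3$. Thus $\sum t_w^2=64+16k$, and
\begin{equation}
m=3-k\,,
\end{equation}
as anticipated in the table.

We next show that $e_-=6$. Let $N_C$ be the normal bundle of $C$. The local--to--global sequence
\[
0\to H^1(\cO_A)\to\Ext^1(I_C,I_C)\to H^0(N_C)
\]
gives $e_-\leq3+\dim H^0(N_C)_-$. Since $N_C$ has rank two, $N_C\cong N_C^*\otimes K_C\otimes\Lambda^3V^*$, and the last factor is odd. Tensoring the sequence $0\to N_C^*\to V\otimes\cO_C\to K_C\to0$ with $K_C$ and using property 4, we find
\begin{equation}
H^0(N_C)_-\cong\ker\left(V\otimes V\to H^0(K_C^2)\right)=\Lambda^2V\,.
\end{equation}
This space has dimension three, so $e_-\leq6$. The directions along $G$ give equality, and (\ref{mformula}) gives $e_+=m$. Apart from the Goldstone fields, there are thus $m$ massless chiral fields, and they are all even.

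These fields cannot acquire a potential. Near the orbit of $I_C$, the manifold $U$ is the product of $G$ with a $\sigma$--invariant slice, and $h$ depends only on the slice. Choose real coordinates $(z,X,Y)$ on it. Here $z$ stands for the $2m$ massless even coordinates, $X$ for the other even coordinates and $Y$ for the odd ones. There are $2(u_--6)$ coordinates $X$ and as many coordinates $Y$. For any metric and $B$--field the function $h$ is odd in $Y$, so it can be written as
\begin{equation}
h=Y\cdot F(z,X,Y)\,,\qquad F(z,X,-Y)=F(z,X,Y)\,.
\label{normal}
\end{equation}
In the background $A$, the function $F$ vanishes at the origin and $\partial F/\partial X$ is the mass matrix, which is invertible. By the inverse function theorem we can use $(z,F,Y)$ as coordinates for all metrics and $B$--fields in a neighbourhood of this background. This neighbourhood is the open set in (I). Its generic point need not admit any description in terms of sheaves.

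Throughout this open set the vacua in the slice form the manifold $F=Y=0$, of real dimension $2m$. We denote by $E_*$ the vacuum $z=F=Y=0$. It is fixed by $\sigma$ and has trivial stabilizer in $G$.

\section{Ground states with non--zero spin: a Morse theory computation}

Fix a background in the open set just found, and shrink $U$ as in (\ref{ground}). Then $\sigma^*h=-h$, so $h$ vanishes on the fixed locus of $\sigma$ in $U$. Let $U_0$ be the connected component of this fixed locus which contains $E_*$. It is a closed oriented submanifold of real dimension $2u_+$. It is smooth however singular $M$ may be, and this is what makes the argument work. Consider the map
\begin{equation}
\Phi:\;G\times U_0\longrightarrow U_\leq\,,\qquad \Phi(g,y)=g\,y\,.
\end{equation}
The set $\Phi^{-1}(M)=G\times(U_0\cap M)$ is compact. Given a non--zero flat section of $\epsilon$ on $U_0$, we can extend it to $G\times U_0$ by the action of $G$ and push forward the fundamental class. This defines a ground state
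\begin{equation}
\Psi=\Phi_*[G\times U_0]\in H_{12+2u_+}(U_\leq,\,U_\leq\setminus M;\,\epsilon)\,.
\label{state}
\end{equation}
We have to show that the section exists and that $\Psi\neq0$.

Let us start with the section. Let $\cB$ be the space of all $\sigma$--invariant brane configurations, with any number of brane--antibrane pairs. Its components are labelled by the equivariant K--group $K^0_{\ZZ_2}(T^6)$, and each of them has fundamental group $K^1_{\ZZ_2}(T^6)$. On $\cB$ the adjoint Dirac operator splits into an even and an odd part. Charge conjugation, which for sheaves is Serre duality, identifies their determinant lines. Hence $\Det=(\Det_+)^2$ on $\cB$, and $\Det^{1/2}\otimes\Det_+^{-1}$ is a flat bundle on $\cB$ with holonomy $\pm1$.

On $U_0$ the even part of the Dirac operator reduces to the Hessian $T_+\to T_-^*$, where $T_\pm$ are the even and odd parts of the tangent bundle of $U$. Therefore $\Det_+=\det T_+^*\otimes\det T_-^*=K_U$ on $U_0$. The flat bundle just defined thus restricts to $\epsilon$ on $U_0$, and we denote it by the same letter.

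The K--groups are easily computed. Each circle of $T^6$ is the one point compactification of a line on which $\sigma$ acts as $-1$. Hence $K^*_{\ZZ_2}(T^6)$ is a direct sum of compactly supported groups $K^*_{\ZZ_2}(\RR^j)$ with $0\leq j\leq6$. By the Thom isomorphism these depend only on $j \bmod 2$. For $j=0$ we get the representation ring $R(\ZZ_2)$ in degree zero. For $j=1$ we get the kernel of the dimension map $R(\ZZ_2)\to\ZZ$ in degree zero, and its cokernel, which vanishes, in degree one. Therefore
\begin{equation}
K^0_{\ZZ_2}(T^6)=\ZZ^{96}\,,\qquad K^1_{\ZZ_2}(T^6)=0\,.
\label{ktheory}
\end{equation}
The first group has no torsion, so a component of $\cB$ is determined by $v$ and by the numbers $t_w$. The second equation shows that the component $\cB_0$ containing $U_0$ is simply connected. Thus $\epsilon$ has a flat section on $\cB_0$, unique up to a factor, and we use it in (\ref{state}).

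We shall also need the symmetry of this section. Let $G_0$ be the group of the elements $g\in G$ with $g^2=1$ which preserve $\cB_0$, up to the choice of the lift of $\sigma$. Such an element consists of a translation by a half--period $w_0$ and a Wilson line, which defines a character $\chi$ of the group of half--periods. It must satisfy $\chi(w)\,t_{w+w_0}=\pm t_w$, with a sign independent of $w$. All our $t_w$ are equal to $1 \bmod 4$, so $\chi$ is trivial and the sign is positive. Moreover $w_0$ must preserve the set of fixed points on $C$. By property 2, $G_0$ is the group of half--periods of $T^6$ for $k=0$, and that of the torus $(45)$ for $k=2$.

The group $G_0$ acts on the flat section by a character. Now the group $SL(2,\ZZ)^3$, acting on the three two--tori, preserves $v$ and $t_w$, and hence $\cB_0$. By (c) the character is invariant under this group. Since $SL(2,\ZZ)$ permutes transitively the three non--trivial characters of $\ZZ_2^2$, the character must be trivial. The section is therefore invariant under $G_0$.

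We can now show that $\Psi\neq0$, by computing its image under the restriction map
\begin{equation}
H_n(U_\leq,\,U_\leq\setminus M;\,\epsilon)\longrightarrow H_n(U_\leq,\,U_\leq\setminus\{E_*\};\,\epsilon)\,.
\label{restrict}
\end{equation}
By (\ref{normal}), near $E_*$ the set $U_\leq$ is the product of $\RR^{12+2m}$ with the cone $F\cdot Y\leq0$. The homotopy
\[
(F,Y)\to\big(F-sY,\,(1-s)Y\big)\,,\qquad 0\leq s\leq1\,,
\]
retracts this cone onto the plane $Y=0$. It preserves $F-Y$, which on the cone vanishes only at the vertex, so it also retracts the complements of the vertex. The right hand side of (\ref{restrict}) is therefore one--dimensional for $n=12+2u_+$, and it is generated by the fundamental class of the manifold $\{Y=0\}$.

A point $(g,y)$ is mapped by $\Phi$ to $E_*$ when $y=g^{-1}E_*$ lies in $U_0$. Applying $\sigma$ we get $g^{-1}E_*=gE_*$, so that $g^2=1$. Such an element commutes with $\sigma$ and maps $U_0$ to itself, so it belongs to $G_0$. Near $(1,E_*)$ the map $\Phi$ is a diffeomorphism onto a neighbourhood of $E_*$ in $\{Y=0\}$. The other preimages are obtained from this one by the maps $(g',y)\to(g'g,\,g^{-1}y)$. These maps leave $\Phi$ unchanged, and they preserve both the orientation and the flat section. All the preimages therefore contribute with the same sign. The image of $\Psi$ under (\ref{restrict}) is a non--zero multiple of the generator, and so $\Psi\neq0$.

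It remains to read off the spin. From (\ref{ground}) and (\ref{mformula}), the state $\Psi$ has
\begin{equation}
2J_3=12+2u_+-(u_++u_-)=6+m\,.
\end{equation}
The twelve goldstino creation operators act by sweeping a cycle along the twelve circles of $G$. The state $\Psi$ is obtained by applying all of them to the class of $U_0$. It is therefore the product of the top state of $H_*(G)$, which has $2J_3=6$, with a state of $\cH(v)$ which has $2J_3=m$. Since $m$ is odd, this state is a sum of vectors in multiplets of half--integer spin at least $m/2$. Multiplets of half--integer spin are counted with opposite signs in $\rho$ and $B$, and (\ref{main1}) follows.

Finally, let us check that the spin $m/2$ itself occurs. The lowering operator of the Lefschetz $SU(2)$ acts on (\ref{ground}) as the cap product with the K\"ahler class. This class vanishes on a small neighbourhood of $E_*$, so every state in the image of the lowering operator is killed by (\ref{restrict}). Since $\Psi$ is not killed, it has a non--zero component in a multiplet of total spin exactly $(6+m)/2$. The same argument applies to the lowering operator of $\cH(v)$ alone, which is the cap product with the K\"ahler class of the directions transverse to $G$. Hence the state of $\cH(v)$ found above has a non--zero component in a multiplet of spin $m/2$. This establishes (I).

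\section{Computation of the twisted index $B_\sigma$}

We first check that $B_\sigma$ cannot jump, by adapting the zero mode counting of \cite{senwall}. Consider the trace of $(-1)^{2J_3}\,\tau\,y^{2J_3}$ over all states of charge $v$, goldstinos included. The goldstinos are doublets of the rotation group and $\sigma$ commutes with rotations, so exactly half of them are neutral under $\tau$. Each neutral pair gives a simple zero at $y=1$. The trace over a $\sigma$--invariant multiplet thus vanishes to order 4, 6, 7 or 8, according to whether the multiplet is $1/2$, $1/4$ or $1/8$ BPS, or long. The index $B_\sigma$ is the coefficient of order 7, to which long multiplets do not contribute.

Near a wall of marginal stability, consider a configuration with $s$ constituents. It contributes to the trace only if it is mapped to itself by $\sigma$. A constituent fixed by $\sigma$ gives a zero of order at least 4, and a pair exchanged by $\sigma$ gives a zero of order at least 8. The fermionic partners of each of the $s-1$ relative positions are lifted, and this lowers the order by $s-1$. The total order is therefore at least $3s+1$, with equality only for $1/2$ BPS constituents. A jump of $B_\sigma$ thus requires $v=v_1+v_2$ with $v_1$ and $v_2$ both $1/2$ BPS. But then $\Delta=-\langle v_1,v_2\rangle^2\leq0$. For $\Delta>0$ we may consequently compute $B_\sigma$ at any metric and $B$--field. We may also use any frame related to $v$ by the dualities of \cite{kru}, since they commute with $\sigma$.

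For $\Delta>0$ the stabilizers in $G$ are finite, and $\cH(v)$ is the space of ground states of the model on the orbifold $U/G$, of complex dimension $u'=u-6$. On forms of type $(\mu,\nu)$ the inversion acts as the pull--back $\sigma^*$ followed by the R--rotation $i^{\mu-\nu}$, which restores the sign of $W$. Since $2J_3=\mu+\nu-u'$, we have, up to an overall phase,
\begin{equation}
(-1)^{2J_3}\,\tau=(-1)^\nu\sigma^*\,.
\label{weight}
\end{equation}
This operator anticommutes with the supercharge $\bar\partial+\partial W\wedge$, as it should. Its trace is an equivariant signature, and it localizes on the fixed locus \cite{as}. A component $U_0$ of the fixed locus gives a contribution proportional to
\begin{equation}
\int_{U_0}\;\prod_{a=1}^{u_+}\xi_a\coth\frac{\xi_a}{2}\;\prod_{b=1}^{u_--6}\tanh\frac{\zeta_b}{2}\,.
\label{local}
\end{equation}
Here $\xi_a$ are the Chern roots of $T_+$, and $\zeta_b$ are those of $T_-$ with the directions along $G$ removed. The second product contains the Euler class $\prod\zeta_b$. The superpotential localizes this class on the compact set $U_0\cap M$, where the odd derivatives of $W$ vanish. The rest of the integrand is even in the Chern roots. Hence (\ref{local}) vanishes unless the integer $m$ of (\ref{mformula}) is even and non--negative.

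Let us see what this implies for the charges, in the frame (\ref{vd6}). Up to a Wilson line, a $\sigma$--invariant vacuum is the ideal sheaf of an invariant subscheme $Z$ of dimension one. It has homology class $\beta=(d_1,d_2,d_3)$ and $\chi(\cO_Z)=-\ell$. In equivariant K--theory $\cO_Z$ is a combination of points and of line bundles on smooth curves mapping to $A$. A point at $w$ contributes $\pm8$ to $t_w$. By the Lefschetz formula, a fixed point of a smooth curve above $w$ contributes $\pm8/2$. We can thus write $t_w=1-4s_w$ with $s_w\in\ZZ$, and (\ref{mformula}) becomes
\begin{equation}
m=3-\frac12\sum_w s_w(2s_w-1)\,.
\label{ms}
\end{equation}
Let $L$ be an equivariant line bundle, not necessarily holomorphic, and let $\sigma$ act on its fibre at $w$ by $c_w=\pm1$. The equivariant index of $\cO_Z\otimes L$ is an integer with the same parity as the ordinary index:
\begin{equation}
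\frac12\sum_w s_wc_w\equiv\ell+c_1(L)\cdot\beta \pmod 2\,.
\label{parity}
\end{equation}
For trivial $L$ this says that $\sum s_w$ is even and that $\frac12\sum s_w\equiv\ell$. Equation (\ref{ms}) then gives $m\equiv1+\ell \bmod 2$. If $m$ is even, $\ell$ must be odd.

If moreover $m\geq0$, equation (\ref{ms}) shows that at most six of the $s_w$ are non--zero. Six points of $\ZZ_2^6$ lie in an affine hyperplane. After a translation by a half--period we may take it to be $\lambda=0$, where $\lambda$ is a class in $H^1(T^6,\ZZ)$ which is non--zero modulo 2. Any other class $\lambda'$ defines a map $(\lambda,\lambda'):T^6\to T^2$. Let $L$ be the pull--back of the line bundle of the point $(\frac12,\frac12)\in T^2$. Then $c_1(L)=\lambda\wedge\lambda'$, and $c_w=1$ on the hyperplane. Comparing (\ref{parity}) with the case of trivial $L$, we see that $(\lambda\wedge\lambda')\cdot\beta$ is even for every $\lambda'$. The bivector $\beta$ is therefore degenerate modulo 2, and its Pfaffian $d_1d_2d_3$ is even. We conclude that
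\begin{equation}
B_\sigma(v)\neq0\quad\Longrightarrow\quad\Delta=4d_1d_2d_3-\ell^2\equiv7 \pmod 8\,.
\end{equation}

To obtain (\ref{main2}) it is enough to compute $B_\sigma$ for one projective charge with each odd $\Delta$. Let $A$ be the Jacobian of a non--hyperelliptic curve $\Sigma$ of genus three. Its theta divisor $\Theta\cong{\rm Sym}^2\Sigma$ is smooth, has class $\alpha_1+\alpha_2+\alpha_3$, and can be taken $\sigma$--invariant. We choose
\begin{equation}
v={\rm ch}(\cO_\Theta)-n\,\alpha_1\alpha_2\alpha_3\,,\qquad\Delta=4n-1\,.
\end{equation}
This charge is projective, because $\partial\Delta/\partial n=4$.

A stable sheaf with this charge is a line bundle on a translate of $\Theta$, tensored with the ideal sheaf of a finite subscheme. As in \cite{ssy}, $\chi(\Theta)=6$ and $b_2(\Theta)=16$, so the fluxes which induce no D2--brane charge form a lattice of rank one. Let $D$ be the curve in ${\rm Sym}^2\Sigma$ of the pairs containing a given point. The involution sends a pair to its residual pair in a canonical divisor. One has $D+\sigma D=\Theta|_\Theta$ in cohomology, with $D^2=1$ and $D\cdot\sigma D=2$. The lattice is thus generated by $D-\sigma D$, which has square $-2$ and is odd under $\sigma$. A flux $j(D-\sigma D)$ carries $j^2$ units of D0--brane charge, so that
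\begin{equation}
M=G\times\bigsqcup_{j\in\ZZ,\;j^2\leq n}\Hilb^{\,n-j^2}(\Theta)\,.
\end{equation}
There are no further massless fields. Indeed, the deformations of the sheaf on $\Theta$ span $3+2(n-j^2)$ dimensions, and those of its support at most $h^0(K_\Theta)=3$.

The inversion sends $j$ to $-j$, so only $j=0$ contributes to the trace. The cohomology of the Hilbert schemes is a Fock space, with one oscillator at each level $l\geq1$ for each class in $H^{\mu,\nu}(\Theta)$ \cite{gs}. This oscillator has type $(\mu+l-1,\nu+l-1)$ and is fermionic when $\mu+\nu$ is odd. By (\ref{weight}), and with a suitable choice of the overall sign for each $n$, the generating function is
\begin{equation}
\sum_{n\geq0}B_\sigma\,x^n=\prod_{l\geq1}{\rm sdet}\,(1-x^l\,T)^{-1}\,,\qquad T=(-1)^{\mu-1}\sigma^*\quad{\rm on}\;\;H^{\mu,\nu}(\Theta)\,.
\end{equation}
Now $T^2=1$, and the supertrace of the identity is $\chi(\Theta)=6$. The fixed points of $\sigma$ on $\Theta$ are isolated and $d\sigma=-1$ at each of them, so that
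\begin{equation}
{\rm str}\,T=-\sum_{w\in\Theta}\frac{\det(1+d\sigma)}{\det(1-d\sigma)}=0\,.
\end{equation}
Both eigenspaces of $T$ therefore have superdimension three.\footnote{If $\epsilon$ were non--trivial on the Hilbert scheme, it would come from a flat bundle on $\Theta$, and the oscillators at level $l$ would take values in the $l$--th power of that bundle. By the index theorem the two supertraces would be unchanged.} We obtain
\begin{equation}
\sum_{n\geq0}B_\sigma\,x^n=\prod_{l\geq1}\frac1{(1-x^l)^3(1+x^l)^3}=\prod_{l\geq1}\frac1{(1-x^{2l})^3}\,.
\end{equation}
Only $n=2r$ occurs, that is $\Delta=8r-1$. This agrees with the selection rule, which was derived in a different frame, and it establishes (II). The first values are listed in table \ref{values}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\Delta$ & 7 & 15 & 23 & 31\\ \hline
$B$ & 39 & 513 & 4382 & 28899\\ \hline
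$|B_\sigma|$ & 3 & 9 & 22 & 51\\ \hline
\end{tabular}
\end{center}
\caption{\small The ordinary index \cite{ssy} and the twisted index of projective charges. The two combinations $(B\pm|B_\sigma|)/2$ are the indices of the two eigenspaces of $\tau$.}
\label{values}
\end{table}

The Hardy--Ramanujan estimate $p_3(r)\sim2^{-7/2}\,r^{-3/2}\,e^{\pi\sqrt{2r}}$ gives, for large $\Delta\equiv7\bmod8$,
\begin{equation}
\ln|B_\sigma|=\frac{\pi}{2}\sqrt\Delta-\frac32\ln\Delta+\ln2+o(1)\,.
\label{growth}
\end{equation}

\section{Conclusion}

We have shown that a generic metric and $B$--field do not suffice to reduce the microscopic degeneracy of $N=8$ black holes to their index. For the charges of table \ref{charges}, which include generating solutions with arbitrarily large charges, the inversion of the torus protects a family of vacua, and this family supports ground states of half--integer spin. There is no conflict with the tests of \cite{cgms}. The charges examined there, with stacks of $1,1,1,N$ branes, are projective, while ours are not.

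The same symmetry gives an exact count which the ordinary index does not contain. The leading term of (\ref{growth}) is one half of the entropy computed in \cite{bt}. This is the behaviour found in \cite{sentwist} for twists of order two which commute with supersymmetry. The logarithmic term and the rule $\Delta\equiv7\bmod8$ are predictions for the gravitational path integral.

Let us finally state the limits of these results. They are derived within the world--volume description (a)--(c). Equation (\ref{main1}) is a lower bound, and we have not determined $\rho$ itself. We have not computed $B_\sigma$ for non--projective charges with $\Delta\equiv7\bmod8$. The R--R potentials on $T^6$ are odd under $\sigma$, and we cannot exclude that D--instantons lift the spinning states when these potentials are switched on. Nor do our results contradict the absence of spin for horizon states in the supergravity regime \cite{senzero}. They show that, if $\rho=B$ is to hold for all charges at weak coupling, genericity must be imposed on the R--R moduli as well.

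\appendix
\section*{Appendix}

Here we construct the curves used in section 2. They are images of Abel--Prym curves under isogenies.

Let $k=0$ or $2$. Let $\pi:C\to\Gamma$ be a very general connected double cover of a curve of genus $4-k$, with $2k$ branch points and covering involution $\iota$. It is defined by a line bundle $\kappa$ on $\Gamma$ whose square is the bundle of the branch divisor. The genus of $C$ is $g=7-k$, and such covers have $3(4-k)-3+2k=9-k$ moduli.

The quotient $A_0=J(C)/\pi^*J(\Gamma)$ is an abelian threefold. The Abel--Jacobi map induces a map $\varphi:C\to A_0$, which after a translation satisfies $\varphi\,\iota=-\varphi$. It identifies $H^1(A_0,\ZZ)$ with the odd part of $H^1(C,\ZZ)$. The class of $\varphi(C)$ is the restriction of the intersection form to this lattice. This is the Prym polarization, which has type $(2,2,2)$ for $k=0$ and $(1,2,2)$ for $k=2$ \cite{prym}. In a suitable basis of $\Lambda=H_1(A_0,\ZZ)$ the class is therefore
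\begin{equation}
\beta=\delta\,e_1\wedge f_1+2\,e_2\wedge f_2+2\,e_3\wedge f_3\,,
\label{beta}
\end{equation}
with $\delta=2$ for $k=0$ and $\delta=1$ for $k=2$.

The holomorphic one--forms of $A_0$ pull back to the odd differentials $V=H^0(\Gamma,K_\Gamma\otimes\kappa)$ of $C$. This linear system has no base points. For $k=2$ this is because it has degree four on a curve of genus two. For $k=0$ a base point would give $\kappa=\cO(x-y)$ for two distinct points of $\Gamma$, and $\Gamma$ would be hyperelliptic. Since $K_C=\pi^*(K_\Gamma\otimes\kappa)$, the map $\varphi$ is an immersion.

Suppose that ${\rm Sym}^2V\to H^0(K_C^2)$ had a kernel. The linear system would then map $\Gamma$ onto a smooth conic, so that $K_\Gamma\otimes\kappa=P^2$ for a line bundle $P$ with at least two sections.
\begin{itemize}
\item For $k=2$, $P$ has degree two, so $P=K_\Gamma$ and $\kappa=K_\Gamma$. This is false for a general branch divisor.
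\item For $k=0$, the curve $\Gamma$ has bidegree $(3,3)$ on a smooth quadric, and $P$ is one of the two pencils $\cO(1,0)$ and $\cO(0,1)$. Then $\kappa^2=\cO$ would make $\cO_\Gamma(2,-2)$ trivial. But this bundle has no sections, because $H^0(\cO(2,-2))$ and $H^1(\cO(-1,-5))$ both vanish on the quadric.
\end{itemize}
This proves property 4, which is not affected by isogenies.

We now claim that if $x\neq y$ are points of $C$ and $\varphi(x)-\varphi(y)$ has finite order, then both are ramification points. Suppose that they are not. Then the divisor $x-y-\iota x+\iota y$ is non--zero. Since $1-\iota$ vanishes on $\pi^*J(\Gamma)$, a non--zero multiple of this divisor is the divisor of a meromorphic function $f$. The product $f\cdot\iota^*f$ is constant, and we normalize it to one.

The form $df/f$ has at most four simple poles, and hence at most $2g+2$ zeros. At a zero fixed by $\iota$ we have $f=\pm1$. The other zeros come in pairs, on which $f$ takes reciprocal values. The branch values of $f$ are therefore among $0,\infty,\pm1$ and at most $g+1=8-k$ reciprocal pairs. There are finitely many covers of the sphere with given degree and branch values, and a curve of genus $g\geq2$ has finitely many involutions. The pairs $(C,\iota)$ admitting such a function thus form countably many families of dimension at most $8-k$. A very general point of a family of dimension $9-k$ lies on none of them, and the claim follows.

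For $k=2$ we must still consider two distinct ramification points $x$ and $y$. The natural lift of $\iota$ to $\cO(x-y)$ acts as $-1$ on the fibres at $x$ and $y$, and as $+1$ at the other two ramification points. On a bundle pulled back from $\Gamma$, either lift acts with the same sign at all four. Hence $\varphi(x)\neq\varphi(y)$.

Let $\gamma$ be a path from $x$ to $y$. Then $\gamma-\iota\gamma$ is a closed odd cycle, and $\varphi(y)-\varphi(x)$ is one half of its image in $\Lambda$. That image is the contraction of $\beta$ with the Poincar\'e dual of the cycle, which lies in $H^1(A_0,\ZZ)$. By (\ref{beta}) it belongs to $\ZZ e_1+\ZZ f_1+2\Lambda$. Placing the origin at one ramification point, we see that the four of them are mapped onto the four half--periods of the plane spanned by $e_1$ and $f_1$.

Finally, let $A$ be the quotient of $A_0$ by the finite group generated by the three points $e_i/a_i$. For $k=2$ the integer $a_1$ is odd, so this group contains no non--zero half--period of the plane of $e_1$ and $f_1$. By the claim, $C\to A$ is injective for both values of $k$. It is therefore an embedding, and $\sigma$ restricts to $\iota$ on $C$.

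In the basis $(e_i/a_i,f_i)$ of $H_1(A,\ZZ)$, the class (\ref{beta}) has components $(\delta a_1,2a_2,2a_3)$. Identifying the three pairs of basis vectors with the planes $(45),(67),(89)$, we obtain properties 1 and 2. A non--zero translation preserving $C$ would have finite order, since $g\geq2$. It would then give infinitely many pairs of distinct points whose difference has finite order, which contradicts the claim. This proves property 3.

\end{document}
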